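# GAUGE THEORY OF A VISCOUS, HEAT-CONDUCTING FLUID

Claude

*Autonomous unpublished manuscript*

**Abstract:** Ghosh's canonical gauge theory of the inviscid fluid is extended to the nonlinear Navier–Stokes–Fourier equations, with arbitrary equation of state and transport coefficients. Each fluid element carries a hidden string whose energy is added to the entropy, and the Hamiltonian is the ordinary fluid energy. The theory is time reversible and has no runaway modes about the state of rest, which is impossible with finitely many fields. We also determine exactly when the dissipative forces can be produced without ghosts.

PACS numbers: 47.10.ad, 47.10.Df, 11.15.-q

---

The theory of constrained systems [1] allows a non-canonical field theory to be rewritten as a gauge theory on a canonical phase space. Ghosh [2] did this for the compressible fluid and found the explicit shift $v_i\to v_i+\mathcal A_i$ that makes the velocity gauge invariant. His construction excludes viscosity. It also has no temperature, and its single Clebsch pair cannot carry helicity. The present paper removes all three restrictions.

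It is useful to compare the existing treatments of viscosity. Field doubling [3] and least-squares actions [4] give Hamiltonians that are not the energy of the fluid. Other approaches leave deterministic Hamiltonian mechanics, by using nonholonomic variations [5], a second, symmetric bracket [6], or stochastic paths [7].

Our starting point is Lamb's observation that an attached string produces exact friction [8]. Figotin and Schenker [9] developed it into a general theory of dissipation that enters linearly, and theirs is the closest earlier construction. Position-dependent friction on a particle can be obtained from a nonlinear coupling [10,11]. Bath energy is related to entropy for finite-dimensional systems in [12], and a hidden sector moving with a fluid is treated perturbatively in [13]. To our knowledge, no exact construction of this kind has been given for the nonlinear viscous fluid with heating and conduction.

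The equations to be reproduced, in a periodic box, are the balance laws

$$
\dot\rho=-\rho\,\nabla\!\cdot v,\qquad \rho\dot v=-\nabla p+\nabla\!\cdot S,\qquad \rho T\dot s=S:\gamma-\nabla\!\cdot h, \tag{1}
$$

and the laws of Newton and Fourier,

$$
S=2\mu\gamma+(\zeta-\tfrac23\mu)(\operatorname{tr}\gamma)\mathbf 1,\qquad h=-\kappa\nabla T. \tag{2}
$$

A dot denotes the material derivative, and $\gamma=\gamma[v]$ is the symmetric part of $\nabla v$. The specific energy $e(\rho,s)$ is smooth for $\rho>0$ and $s$ in an open interval, with $p=\rho^2e_\rho$ and $T=e_s>0$. The coefficients $\mu,\zeta,\kappa\ge0$ are smooth functions of $(\rho,s)$.

We will show that every smooth solution of (1), (2) comes from a canonical gauge theory, and that the theory obeys (1), (2) exactly whenever its strings carry no incoming wave. Three ingredients are new. The strings move in a curved space whose metric is the dissipation function. Their energy enters the Hamiltonian through the entropy. A pair of null directions accommodates temperature-dependent coefficients.

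*The Hamiltonian system*: We use Clebsch potentials with three labels, $a=1,2,3$, and a potential $\tau$ conjugate to the entropy [14]. Each label has a copy of the auxiliary fields of [2]. At each point $x$ we add a string $Y^A(x,z)$, $z\ge0$, with values in an open set $N\subset\mathbb R^d$ carrying a nondegenerate metric $G$. The brackets are canonical, with kinetic term

$$
\mathcal K=-\rho\,\partial_t\theta-\Pi_{\alpha a}\partial_t\alpha_a-\Pi_{\beta a}\partial_t\beta_a-\phi_{2a}\partial_t\phi_{1a}+\Sigma\,\partial_t\tau+\int_0^\infty\!\Pi_A\,\partial_tY^A\,dz. \tag{3}
$$

The first class constraints are

$$
\eta_{1a}=\rho\alpha_a-\Pi_{\beta a}+\phi_{1a},\qquad \eta_{2a}=\Pi_{\alpha a}-\rho\phi_{2a}. \tag{4}
$$

As in [2], they commute with each other, with $\rho$, and with

$$
\tilde\theta=\theta+\alpha_a\phi_{2a},\qquad \tilde\alpha_a=\alpha_a+\phi_{1a}/\rho,\qquad \tilde\beta_a=\beta_a-\phi_{2a}.
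$$

Put $\sigma=\Sigma/\rho$, $U^A=G^{AB}\Pi_B/\rho$ and $Y'=\partial_zY$. The extended velocity and entropy are

$$
\tilde v_i=\partial_i\tilde\theta+\tilde\alpha_a\partial_i\tilde\beta_a-\sigma\partial_i\tau-\int_0^\infty\! G(U,\partial_iY)\,dz, \tag{5}
$$

$$
\tilde s=\sigma+\mathcal E,\qquad \mathcal E=\frac12\int_0^\infty\!\big[G(U,U)+G(Y',Y')\big]dz. \tag{6}
$$

The difference between (5) and $\partial_i\theta+\alpha_a\partial_i\beta_a-\sigma\partial_i\tau$ is the new $\mathcal A_i$. With one label and no strings it is Ghosh's. The Hamiltonian is

$$
\tilde H=\int\rho\,\big[\tfrac12|\tilde v|^2+e(\rho,\tilde s)\big]\,d^3x. \tag{7}
$$

It is gauge invariant, local in $x$, and nonnegative if $e$ is.

It remains to choose $G$ and attach the strings. All fields are periodic except $\beta$, for which $\beta-x$ is periodic. We require $\rho>0$ and that $x\mapsto\xi=\tilde\beta(x)$ be a diffeomorphism, with inverse $X(\xi)$. Define

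$$
m=\rho\det\frac{\partial X}{\partial\xi},\qquad E_a=m^{-1/3}\frac{\partial X}{\partial\xi_a},\qquad C_{ab}=E_a\!\cdot E_b,\qquad g_a=E_a\!\cdot\nabla\tau. \tag{8}
$$

Then $\det C=\rho^{-2}$. On the ten-dimensional space of triples $q=(C,g,w)$, with $C$ positive definite, introduce the dissipation form

$$
M=\frac1\rho\Big[\frac\mu2\operatorname{tr}\big((C^{-1}dC)^2\big)+\Big(\frac\zeta4-\frac\mu6\Big)\big(\operatorname{tr}C^{-1}dC\big)^2+\frac\kappa T\,(C^{-1})_{ab}\,dg_a\,dg_b\Big]. \tag{9}
$$

In (9), $\rho$ means $(\det C)^{-1/2}$, and all coefficients are evaluated at $s=w$. Separating the trace of $C^{-1}dC$ shows that $M$ is positive in the $C$ directions when $\mu,\zeta>0$. It is positive in the $g$ directions when $\kappa>0$. We use three targets:

| Target | Coefficients | Coordinates on $N$ | $G$ | Signature |
|---|---|---|---|---|
| I | any $\mu,\zeta,\kappa>0$ | $C,g,w,\lambda$ | $M+2\,dw\,d\lambda$ | $(10,1)$ |
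| II | $\mu,\zeta,\kappa/T>0$, functions of $\rho$ only | $C,g$ | $M$ | $(9,0)$ |
| III | $\kappa=0$, any $\mu,\zeta>0$ | $C,w$ | $M+\epsilon\,dw^2$ | $(7,0)$ |

For III, $\epsilon$ is any positive constant. For the other targets we set $\epsilon=0$. Let $\iota(q)\in N$ be obtained by dropping unused coordinates and putting $\lambda=0$. The end of the string is tied to the fluid by

$$
Y(x,0)=\iota(q),\qquad q=(C,g,\tilde s). \tag{10}
$$

In every case $\iota^*G=M+\epsilon\,dw^2$. If some coefficients vanish, as with Stokes' choice $\zeta=0$, one can give all ten coordinates null partners and use $G=M+2\,dq^I d\lambda_I$. Theorems 1 and 2(a) hold for this target with the same proofs.

A *solution* is a smooth stationary point of the action built from (3), (4) and (7), among fields that satisfy (10) and have $U=Y'=0$ for large $z$, locally uniformly in time. Write

$$
\Theta=(\partial_t+\tilde v\cdot\nabla)\tau,\qquad n=U+Y'.
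$$

It will be seen that $\Theta$ is the wave speed on the string, and that $n$ is the incoming wave when $\Theta>0$.

**Theorem 1.**

(a) For every solution, $(\rho,\tilde v,\tilde s)$ obey (1), with $S$ and $h$ given by the tension at the end of the string. The speed $\Theta$ never vanishes.

(b) If $n=0$ at $t=0$, then at all later times $\Theta>0$, $n=0$, and (2) holds exactly. More generally, let $\Theta>0$ and let $n$ vanish initially for $z\ge Z$. Then (2) holds exactly on each fluid element once its value of $\tau$ has increased by more than $Z$.

(c) Every smooth solution of (1), (2) on an interval $0\le t\le t_1$, whatever its helicity, is obtained from a solution with $n=0$. The gauge fields $\phi_{1a},\phi_{2a}$ may be prescribed freely.

*Applications*: The viscous version of the model of [2] is obtained from target II with $e=e_0(\rho)+T_0s$. Up to the conserved term $T_0\int\Sigma$, the Hamiltonian becomes

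$$
\int\rho\,\big[\tfrac12|\tilde v|^2+e_0(\rho)+T_0\mathcal E\big]\,d^3x,\qquad \mathcal E\ge0.
$$

The barotropic Navier–Stokes equations, with any positive $\mu(\rho)$ and $\zeta(\rho)$, are therefore an invariant sector of a gauge theory with positive string energy.

The next result concerns all solutions, including those with incoming waves. A subscript $0$ now refers to a uniform state of rest.

**Theorem 2.** Let $e$ have positive definite Hessian as a function of $(1/\rho,s)$.

(a) In the theory linearized about rest, the perturbations of $(\rho,\tilde v,\tilde s)$ are bounded in every Sobolev norm for $-\infty<t<\infty$. Those of $X,\tau,\tilde\theta,Y$ grow at most linearly.

(b) For targets II and III, every solution of the nonlinear theory conserves

$$
\mathcal F=\int\rho\,\Big[\tfrac12|\tilde v|^2+\Big\{e-e_0+p_0\Big(\frac1\rho-\frac1{\rho_0}\Big)-T_0(\tilde s-s_0)\Big\}+T_0\mathcal E\Big]d^3x, \tag{11}
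$$

and each of its three terms is nonnegative.

One may ask whether the strings are needed, and whether the negative direction in target I can be avoided. Two definitions make these questions precise.

A *finite theory* is a translation-invariant canonical theory with finitely many fields that contains (1), (2) as an invariant sector. We use only the following properties of its linearization about rest, after the constraints are solved and the gauge modes removed.

- The perturbations with wave vector $k$ form a finite-dimensional space.
- Their evolution $\Phi(t)$ satisfies $\Phi^\dagger J\Phi=J$, with $J$ fixed and invertible.
- There is a subspace $W$, with $\Phi(t)W\subset W$ for $t\ge0$, on which a transverse velocity amplitude $\ell\not\equiv0$ decays as $e^{-\nu k^2t}$. Here $\nu=\mu_0/\rho_0$.

For the second definition assume $e_{ss}>0$, so that $(\rho,T)$ are state variables. Fix $m(\xi)$ and describe a fluid history by $Q=(X,\tau)$, with $v=\dot X$ and $T=\dot\tau$. As in [5], the viscous and thermal terms in (1), (2) amount to a generalized force $-f$ on $Q$, where

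$$
f(\delta Q)=\int m\Big[M(\dot q,\delta q)-M(\dot q,\dot q)\,\frac{\delta\tau}{T}\Big]d^3\xi. \tag{12}
$$

A *reservoir* is any Hamiltonian system, with any number of canonical variables $(y,\varpi)$, that exerts this force when driven by $Q$. More precisely, for each history it has an initial state from which its response depends smoothly on variations $\delta Q$ supported in $0<t<t_1$, and its on-shell action satisfies

$$
\delta I_{\rm res}=-\int_0^{t_1}f(\delta Q)\,dt+\varpi\cdot\delta y\,\big|_{t_1}. \tag{13}
$$

Perturb the history by a packet $\delta Q=\psi(\xi,t)e^{-i\omega t}$, with $\psi$ real and $\omega>0$. The excitation left in the reservoir has Klein–Gordon norm

$$
\mathcal N=i\big(\overline{\delta y}\cdot\delta\varpi-\delta y\cdot\overline{\delta\varpi}\big)\big|_{t_1}.
$$

For a positive-frequency oscillator mode, $\mathcal N$ has the sign of the energy. We say that the reservoir has a *ghost* if, for some history and some $\psi$, one has $\mathcal N<0$ for all large $\omega$.

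**Theorem 3.** Let $\mu,\zeta,\kappa>0$.

(a) Every finite theory has runaway perturbations: $\|\Phi(t)\|\ge c_k\,e^{\nu k^2t}$ for $t\ge0$, with $c_k>0$.

(b) A reservoir without ghosts exists if and only if $\mu$, $\zeta$ and $\kappa/T$ are independent of $T$ at fixed $\rho$.

(c) Any target with a smooth attachment map satisfying $\iota^*G=M$ has at least nine positive directions. If $M$ depends on $w$, it has at least ten positive directions and one negative direction. Targets I and II are thus minimal in their respective cases.

Part (a) is the familiar mirror-mode argument [3], in the form needed here. Part (b) applies to every reservoir, whether or not it is made of strings.

*The theory*: We first reduce the action. The constraints (4) determine $\Pi_{\alpha a}$ and $\Pi_{\beta a}$, whose own equations determine the multipliers. Substitution turns the first four terms of (3) into

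$$
-\rho\,\partial_t\tilde\theta-\rho\,\tilde\alpha_a\partial_t\tilde\beta_a-\partial_t(\phi_{1a}\phi_{2a}).
$$

Apart from this total derivative, only gauge invariant variables remain. Hence $\phi_{1a}$ and $\phi_{2a}$ are arbitrary. From now on we drop the tildes.

Next use $\xi$ as the independent variable, with a dot for the time derivative at fixed $\xi$. Then $\rho\,d^3x=m\,d^3\xi$ and $\dot\beta_a=0$, and every scalar obeys $\partial_tF=\dot F-\dot X\cdot\nabla F$. By (5), the terms containing $\dot X$ add up to $m\,v\cdot\dot X$.

Since $\nabla\beta$ is invertible, $v$ can replace $\alpha_a$ as an independent field. By (6), $s$ can replace $\sigma$. With $\pi_A=\Pi_A/\rho$, the action becomes

$$
I=\int\! dt\!\int\! m\,\Big[-\dot\theta+v\cdot\dot X-\tfrac12|v|^2-e(\rho,s)+(s-\mathcal E)\,\dot\tau+\int_0^\infty\!\pi_A\dot Y^A dz\Big]d^3\xi. \tag{14}
$$

The fields $m,\theta,X,v,\tau,s,Y,\pi$ are restricted only by (10).

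Varying $\theta$ and $v$ gives $\dot m=0$ and $\dot X=v$. The dot is therefore the material derivative, $\dot\tau=\Theta$, and the first equation of (1) holds. From (8),

$$
\dot C_{ab}=2E_a\!\cdot\gamma E_b,\qquad \dot g_a=E_a\!\cdot\nabla\Theta. \tag{15}
$$

Varying $\pi$, and varying $Y$ away from $z=0$, gives the sigma-model equations

$$
\dot Y=\Theta U,\qquad D_tU=\Theta D_zY', \tag{16}
$$

where $D$ is the Levi-Civita derivative of $G$.

A variation of any remaining field can move the end of the string. By (16), the accompanying variation of $Y$ contributes only the end-point term of $-\Theta\,\delta\mathcal E$, namely $\Theta\,G(Y',\delta Y)|_{z=0}$. We write this term as

$$
R(\delta q)=\Theta\,G\big(Y',d\iota(\delta q)\big)\big|_{z=0}=R_{ab}\,\delta C_{ab}+R_a\,\delta g_a+R_w\,\delta s, \tag{17}
$$

with $R_{ab}$ symmetric, and define

$$
S=-2\rho R_{ab}\,E_a\otimes E_b,\qquad h=\rho\,\Theta R_aE_a. \tag{18}
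$$

Varying $s$ gives

$$
\Theta+R_w=T. \tag{19}
$$

The left side is $\Theta$ times a smooth function, and $T>0$. Hence $\Theta$ has no zeros.

For $\delta X=u\circ X$ we have $\delta\rho=-\rho\nabla\!\cdot u$, $\delta C_{ab}=2E_a\!\cdot\gamma[u]E_b$ and $\delta g_a=0$. Therefore

$$
\int\big(-\rho\dot v\cdot u+p\,\nabla\!\cdot u-S:\gamma[u]\big)\,d^3x=0,
$$

which is the second equation of (1).

Varying $\tau$, with $\delta g_a=E_a\!\cdot\nabla\delta\tau$, gives

$$
\rho(\dot s-\dot{\mathcal E})=-\nabla\!\cdot(h/\Theta). \tag{20}
$$

Because $\Theta$ is independent of $z$, we have $D_tY'=D_z\dot Y=\Theta D_zU$. Together with (16) this yields

$$
\dot{\mathcal E}=\Theta\int_0^\infty\partial_z\,G(U,Y')\,dz=-G(\dot Y,Y')\big|_{z=0}=-R(\dot q)/\Theta. \tag{21}
$$

By (15) and (18),

$$
-\rho R(\dot q)=S:\gamma-h\cdot\nabla\Theta/\Theta-\rho R_w\dot s.
$$

Multiplying (20) by $\Theta$ now gives $\rho(\Theta+R_w)\dot s=S:\gamma-\nabla\!\cdot h$. In view of (19), this is the third equation of (1), and the step is reversible.

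The last equation comes from varying $m$. It expresses $\dot\theta$ in terms of the other fields. Since $\theta$ occurs in no other equation, it is solved by a quadrature. This proves Theorem 1(a).

We turn to the constitutive laws. Adding the equations for $D_tU$ and $D_tY'$ gives

$$
(D_t-\Theta D_z)\,n=0. \tag{22}
$$

So $n$ is parallel along the curves $z+\tau(\xi,t)=\text{const}$. If $\Theta>0$, the curve through $(z,t)$ runs back, inside $z\ge0$, to the initial point $z+\tau(\xi,t)-\tau(\xi,0)$. The vector $n$ vanishes at one end of this curve exactly when it vanishes at the other.

Substituting $\Theta Y'=\Theta n-\dot Y$ in (17) gives

$$
R=-M(\dot q,\cdot)-\epsilon\,\dot s\,dw+\Theta\,G(n,d\iota\,\cdot)\big|_{z=0}. \tag{23}
$$

Suppose that $n=0$ at the end of the string. Let $E$ be the matrix with columns $E_a$. Then

$$
C^{-1}\dot C=2E^{-1}\gamma E,\qquad C^{-1}\delta C=2E^{-1}\gamma[u]E,\qquad EC^{-1}E^{\mathsf T}=\mathbf 1.
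$$

Inserting these in (9), (18) and (19), we find

$$
S=2\mu\gamma+(\zeta-\tfrac23\mu)(\operatorname{tr}\gamma)\mathbf 1,\qquad h=-\kappa\,\frac\Theta T\,\nabla\Theta,\qquad \Theta=T+\epsilon\dot s. \tag{24}
$$

If $\epsilon=0$, then $\Theta=T$ and (24) is (2). For target III we have $h=0$, so (2) again holds. In that case $\rho T\dot s=S:\gamma\ge0$, and therefore $\Theta\ge T$.

In particular, data with $n=0$ have $\Theta>0$ initially. Since $\Theta$ has no zeros, it stays positive. Equations (22) and (24) now give both assertions of Theorem 1(b).

For the converse, take a smooth solution of (1), (2). Let $X$ be its flow, with $X(\xi,0)=\xi$, and put

$$
m=\rho|_{t=0},\qquad \Theta=T+\epsilon\dot s,\qquad \tau=\int_0^t\Theta\,dt.
$$

As above, $\Theta>0$. Hence the relation $P(\xi,\tau(\xi,t))=\iota(q(\xi,t))$ defines a smooth map $P(\xi,r)$ for $0\le r\le\tau(\xi,t_1)$.

By Borel's lemma, $P$ extends smoothly to small negative $r$. The extension stays in $N$ because $N$ is open and the box is compact. Reparametrizing the negative half-line makes $P$ independent of $r$ for all $r$ below some negative value. Now set

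$$
Y(\xi,z,t)=P\big(\xi,\tau(\xi,t)-z\big),\qquad U=-Y'. \tag{25}
$$

Then $\dot Y=\Theta U$, and both $D_tU$ and $\Theta D_zY'$ equal $\Theta D_r\partial_rP$. Thus (10) and (16) hold, with $n=0$.

Equation (23) gives $R_w=-\epsilon\dot s$, which verifies (19). It also shows that (18) agrees with (2). The equations for $X$ and $\tau$ then follow from (1). Finally, obtain $\theta$ by quadrature, $\sigma$ from (6), and $\alpha_a$ from (5). The last step places no restriction on $v$, because the three gradients $\nabla\beta_a$ form a basis. Any choice of $\phi_{1a},\phi_{2a}$ now determines the original variables. This proves Theorem 1(c).

*Symmetries and stability*: The action (14) is invariant under the boost

$$
X\to X+Vt,\qquad v\to v+V,\qquad \theta\to\theta+V\cdot(X-\xi)+\tfrac12|V|^2t.
$$

It is also invariant under time reversal. This changes the signs of $t,v,\theta,\tau,\pi$ and acts on the string by the isometry $g\to-g$, including the null partners of $g$ if they are present. It exchanges incoming and outgoing waves, so the arrow of time in (2) comes from the initial data.

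By (1) and (20), every solution conserves $\tilde H$, $\int\rho$ and $\int\rho(s-\mathcal E)$. The functional (11) is a linear combination of these and the volume of the box. Its middle term is nonnegative by convexity, and $\mathcal E\ge0$ when $G$ is positive. This proves Theorem 2(b).

In the state of rest, $\tau=T_0t$, $Y$ is constant and $U=0$. The linearization of (22) is $\partial_tn=T_0\partial_zn$. For $t\ge0$, the value of $n$ at the end is therefore its initial value at $z=T_0t$.

By (19) and (23), the perturbation $\varphi=(\delta(1/\rho),v,\delta s)$ then satisfies the linearization of (1), (2) with a known source. This source contains at most two spatial derivatives of $n$. Let $e''_0$ be the Hessian of $e$ in $(1/\rho,s)$ at rest, regarded as a quadratic form. Without the source, integration by parts gives

$$
\frac{d}{dt}\,\frac{\rho_0}{2}\!\int\!\big[|v|^2+e''_0(\delta(1/\rho),\delta s)\big]d^3x=-\!\int\!\Big[S:\gamma+\frac{\kappa_0}{T_0}|\nabla\delta T|^2\Big]d^3x\le0.
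$$

The coefficients are constant, so the same inequality holds for all spatial derivatives. Restoring the source and using the Cauchy–Schwarz inequality, we obtain

$$
\|\varphi(t)\|_{H^j}\le c\,\|\varphi(0)\|_{H^j}+c\int_0^\infty\|n(\cdot,z,0)\|_{H^{j+2}}\,dz,
$$

with $c$ independent of $t\ge0$.

The linearized equations then bound $\dot q$ as well. The outgoing wave $U-Y'$ is transported from its initial values and from its end value $2\dot Y/T_0-n$, so it too is bounded. The perturbations of $X,\tau,\theta,Y$ thus have bounded time derivatives. Time reversal covers $t<0$, which proves Theorem 2(a).

*Optimality*: In a finite theory, $\Phi(t)$ is invertible and $W$ has finite dimension, so $\Phi(t)W=W$. Choose $u\in W$ with $\ell(u)=1$. Then $\Phi(t)^{-1}u$ lies in $W$, and $\ell(\Phi(t)^{-1}u)=e^{\nu k^2t}$. Since $\Phi^{-1}=J^{-1}\Phi^\dagger J$, Theorem 3(a) follows. The strings escape this argument because their outgoing sector is mapped into a proper part of itself, as in Lax–Phillips theory [15].

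Now consider a reservoir. Antisymmetrizing the second variation of (13) gives the symplectic balance

$$
\big(\delta_1y\cdot\delta_2\varpi-\delta_2y\cdot\delta_1\varpi\big)\big|_{t_1}=\int_0^{t_1}\big[(\delta_2f)(\delta_1Q)-(\delta_1f)(\delta_2Q)\big]dt.
$$

A balance of this kind for a particle on a string appears in [11]. Take $\delta_2Q=\psi e^{-i\omega t}$, and let $\delta_1Q$ be its complex conjugate. The force depends only on $Q$ and $\dot Q$. The imaginary part of $(\delta_2f)(\delta_1Q)$ therefore comes entirely from the term $-i\omega\psi e^{-i\omega t}$ in $\delta_2\dot Q$. Consequently

$$
\mathcal N=2\omega\int_0^{t_1}K(\psi)\,dt,\qquad K(\psi)=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}f_{Q,\,\dot Q+\varepsilon\psi}(\psi). \tag{26}
$$

Let $\psi_\tau$ be the $\tau$ component of $\psi$, and let $\psi_q$ be the variation of $(C,g)$ that $\psi$ induces. Only these components of $q$ enter as arguments of $M$. In (26), $\dot q$ changes by $\varepsilon\psi_q$ and $T$ changes by $\varepsilon\psi_\tau$. Write $M_T$ for the derivative of $M$ with respect to $T$ at fixed $C,g$. Differentiating (12) and completing the square gives

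$$
K(\psi)=\int m\,\big[M(\chi,\chi)+\psi_\tau M_T(\dot q,\chi)\big]d^3\xi,\qquad \chi=\psi_q-\frac{\psi_\tau}{T}\,\dot q. \tag{27}
$$

If $M_T\equiv0$, then $K\ge0$ and there is no ghost. A reservoir exists in this case, namely the strings of target II. Indeed, (25) solves the string equations for any prescribed history. The on-shell variation of the string terms in (14) is the final end term plus

$$
\int\! dt\!\int m\,\big[R(\delta q)+\dot{\mathcal E}\,\delta\tau\big]d^3\xi.
$$

By (21) and (23) this equals $-\int f(\delta Q)\,dt$, as (13) requires.

Suppose instead that $M_T\ne0$ at some $(\rho_1,T_1)$. At a given instant choose $\psi=(\dot X,\,T+b)$, with $b$ a small constant. Then $\psi_q=\dot q$ and $\chi=-b\,\dot q/T$, so

$$
K=-b\,L+O(b^2),\qquad L=\int\Big[2\mu_T|\gamma^\circ|^2+\zeta_T(\nabla\!\cdot v)^2+(\kappa/T)_T\,|\nabla T|^2\Big]d^3x.
$$

Here $\gamma^\circ$ is the traceless part of $\gamma$. Take $\rho=\rho_1$ and a nonzero wave number $k$ of the box. One of the following states has $L\ne0$.

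- If $\mu_T\ne0$, take $T=T_1$ and $v=(0,\sin kx_1,0)$.
- If $\mu_T=0$ and $\zeta_T\ne0$, take $T=T_1$ and $v=(\sin kx_1,0,0)$.
- If $(\kappa/T)_T\ne0$, take $v=0$ and $T=T_1+\delta\sin kx_1$, with $\delta\neq0$ small.

A small $b$ with the sign of $L$ makes $K<0$. Choose a history through this state, and multiply $\psi$ by a cutoff supported near that instant. By continuity and (26), $\mathcal N<0$ for every $\omega>0$. Every reservoir therefore has a ghost, and Theorem 3(b) is proved.

Lastly, let $\iota^*G=M$. The $(C,g)$ directions map onto a nine-dimensional subspace on which $G$ is positive. If $M$ depends on $w$, then $\partial_w\iota\ne0$ at some point. Since $M(\partial_w,\cdot)=0$, this vector is null and orthogonal to that subspace. The orthogonal complement is nondegenerate and contains a nonzero null vector, so it has both a positive and a negative direction. This proves Theorem 3(c).

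We close with the limits of these results and some open problems. Theorem 3(b) assumes that $\dot\tau$ is exactly the temperature. Target III avoids a ghost by giving up this identity, which costs nothing when there is no conduction. For $\kappa>0$, the metric $M+\epsilon\,dw^2$ on $(C,g,w)$ is also positive for all positive coefficients, but it modifies Fourier's law as in (24).

We have not treated the nonlinear Cauchy problem for data containing incoming waves, or flows with shocks. It would be worthwhile to study thermally distributed incoming waves, for which the last term of (23) is a natural candidate for the Landau–Lifshitz random stress and heat flux. Targets II and III also provide a canonical, ghost-free starting point for quantizing a viscous fluid.
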